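\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,charter}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pcf}{\texttt{pcf}}
\newcommand{\tr}{\vartriangleright}

\title{Identification Forces Order in Probabilistic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordering the types in a population is known to be sufficient for recovering their distribution from aggregate choices. We prove that it is also necessary. We consider models that are identified on every collection of menus, and that are refuted neither by a single menu nor by the addition of a menu of new, equally popular alternatives. If such a model never uses more types on two menus than the data can determine, then its types lie on a line and its weights come from the min-copula. The order is derived, not assumed. More generally, if the model uses at most $c$ additional types, then one scalar trait still generates all behavior, with at most $2c$ additional switches per menu. Among support restrictions, we obtain characterizations of progressive random choice and of single-crossing random utility. If the conditions on refutation are dropped, the types generically form a tree.

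\medskip
(JEL: D01, C25)
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Market shares, insurance take-up rates and laboratory choice frequencies record what a population chooses from each menu. They do not record how the same individuals choose across menus, which is what counterfactual and welfare analysis often requires. Assuming that every individual is rational does not close this gap, since the random utility model (RUM) is not identified \citep{fishburn}.

A leading remedy is to order the individuals. In the \textit{single-crossing random utility model} (SCRUM) of \citet*{scrum}, preferences are arranged on a line along which each binary comparison changes at most once. The \textit{progressive random choice} (PRC) model of \citet{prc} keeps the line and drops rationality. In both models, the data determine the distribution of choice types, whichever menus are observed. The price is that individuals differ along only one dimension.

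\citet*{cmy}, henceforth CMY, ask whether this price must be paid. Are there other restrictions on heterogeneity that give uniqueness? And what singles out SCRUM? They observe that each copula selects one representation of the data, and that PRC corresponds to the min-copula. As there are many copulas, they conclude that uniqueness is not mainly due to the ordering of types.

A formula, however, returns one answer by construction. If two menus have $k_1$ and $k_2$ chosen alternatives, the data can determine the weights of at most $k_1+k_2-1$ types. Any further weights are supplied by the functional form. We call the number of additional types the \textit{slack} of the model. A model that achieves uniqueness only by restricting which types may coexist has no slack.

Our main result is that slack measures, within a factor of two, how far a model is from having ordered types. We impose two conditions. A model is \textit{hereditary} if an admissible population remains admissible when some menus go unobserved. It is \textit{free} if it cannot be refuted by one menu, or by appending a menu of new and equally popular alternatives. Theorem~\ref{main} shows that a hereditary, free and uniquely identified model with slack $c$ is generated by a single scalar trait. As the trait increases, the choice from a menu with $k$ chosen alternatives switches at most $k-1+2c$ times. When $c=0$, the types are ordered and the weights are those of the min-copula. We assume no order on alternatives, no continuity and no rationality, and the model may have empirical content.

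We then answer the two questions of CMY for \textit{support restrictions}, that is, for models that only specify which types may coexist. Every hereditary, free and uniquely identified support restriction is contained in a PRC model (Theorem~\ref{thmprc}). If its types are preferences, it is contained in a SCRUM (Theorem~\ref{thmscrum}). Both results have versions for finitely many alternatives. Without freeness, other restrictions exist, and the \textit{1-mistake model} of CMY is one of them. We show that at generic data all of them arrange types on a tree (Proposition~\ref{trees}). Progressive choice is a path, and the 1-mistake model is a star.

\subsection*{Related literature}

The work on ordered types establishes that order is sufficient for identification. In addition to the papers above, \citet{yildiz} shows that a set of types contains the progressive representations of all its mixtures exactly when it is a lattice. We follow him in letting the order depend on the menu. Drafts of that paper also consider which partial orders on types give all data a unique representation by a chain. In both questions, types are ordered by assumption.

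A second literature studies identification on one fixed collection of menus. For RUM with complete data, \citet{turansick} characterizes the data with a unique representation, \citet{ct} find the largest size of an identified set of preferences, and \citet{caradonna} characterize identifying restrictions through swaps between preferences. \citet{koch} characterize when a given support identifies a joint distribution of potential outcomes, and they record the dimension count that we use in Section~\ref{sec:trees}. Identification in this sense does not imply order. We ask for more, namely identification on every collection of menus.

Our proofs use several classical ideas. Extreme bivariate couplings are supported on forests \citep{kw}. The sign argument in Section~\ref{sec:support} is the balance argument of \citet{harary}. The trees of Section~\ref{sec:trees} are perfect phylogenies. For binary menus their existence is essentially the theorem of \citet{buneman}, and \citet*{cps} study them as preference domains. In the proof of Theorem~\ref{main}, we extract a spanning tree from a partition-connected hypergraph, as in \citet*{fkk}. The idea that prescribed sizes of connected pieces limit the branching of a tree appears in \citet{bf}. To our knowledge, the use of Diophantine approximation to produce the tree, and then to straighten it, is new.

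\section{Identification and Order}

\subsection{Preliminaries}

Let $X$ be a set of \textbf{alternatives}, infinite unless we say otherwise. No order on $X$ is given. A \textbf{menu} is a finite subset of $X$ with at least two elements. A \textbf{domain} is a finite, nonempty family $\{S_i\}_{i\in N}$ of distinct menus. On a given domain, a \textbf{choice type} is an element $s$ of $\prod_{i\in N}S_i$, and a \textbf{probabilistic choice function} (\pcf) is a family $\rho=\{\rho_i\}_{i\in N}$ with $\rho_i\in\Delta(S_i)$. A pair $(S,p)$ with $p\in\Delta(S)$ is an \textbf{observation}. We write $k(p)$ for the number of alternatives to which $p$ gives positive probability.

A \textbf{population} $\pi$ is a probability distribution over choice types. By its types, we mean those with positive weight. It \textbf{represents} $\rho$ if its marginal on each $S_i$ is $\rho_i$. As in CMY, a \textbf{model} $\M$ is a set of pairs $\langle\rho,\pi\rangle$ such that $\pi$ represents $\rho$, except that we let the domain vary. Since $\pi$ determines $\rho$, we simply write $\pi\in\M$. A \pcf{} is \textbf{consistent} with $\M$ if some $\pi\in\M$ represents it. The model is \textbf{uniquely identified} if no \pcf{} is represented by two of its populations.

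Given a linear order $\tr_i$ on each $S_i$, a population is \textbf{progressive} if any two of its types are comparable in the product order. Every \pcf{} has exactly one progressive representation \citep[Theorem 1]{prc}. It is obtained by drawing $U$ uniformly from $[0,1]$ and choosing the $U$-quantile of each $\rho_i$. As CMY observe, this is the Fr\'echet-Hoeffding (FH) upper bound, or \textbf{min-copula}:
\begin{equation}\label{min}
\pi(\{t: s_i\trianglerighteq_i t_i \text{ for all } i\})=\min_{i\in N}\rho_i(\{x: s_i\trianglerighteq_i x\}).
\end{equation}

\begin{definition}
A model $\M$ is \textbf{hereditary} if the marginal of each $\pi\in\M$ on each subdomain belongs to $\M$. It is \textbf{free} if
\begin{itemize}
\item[i.] every \pcf{} on a single menu is consistent with $\M$, and
\item[ii.] a consistent \pcf{} remains consistent when we append the uniform distribution on a menu that is disjoint from all of its menus.
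\end{itemize}
\end{definition}

Heredity holds whenever a model describes individuals without reference to the menus that the analyst happens to observe. Freeness leaves room for empirical content, since it says nothing about overlapping menus. RUM, SCRUM and PRC have both properties.

\subsection{Slack and Disorder}

\begin{definition}
The \textbf{slack} $c(\M)$ is the least integer $c\geq0$ such that, for every $\langle\rho,\pi\rangle\in\M$ on two menus, $\pi$ has at most $k(\rho_1)+k(\rho_2)-1+c$ types. If there is no such integer, then $c(\M)=\infty$.
\end{definition}

Table~\ref{tab} illustrates this count with the numerical example of CMY. The data can determine five weights. Under the independent copula, for instance, a four-dimensional family of weights on the same nine types fits the data equally well.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Copula & Types & Additional types\\
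\midrule
FH-upper bound & 5 & 0\\
FH-lower bound & 5 & 0\\
Average of the two bounds & 8 & 3\\
Independent & 9 & 4\\
\bottomrule
\end{tabular}
\caption{Representations of $\rho_1=(0.20,0.30,0.50)$ and $\rho_2=(0.40,0.35,0.25)$.}\label{tab}
\end{table}

We next measure the departure of a model from ordered types. A function $f:[0,1]\to S$ has \textbf{at most $r$ steps} if, up to a null set, $[0,1]$ can be divided into at most $r$ intervals on each of which $f$ is constant. A \textbf{scale} assigns to each observation $(S,p)$ a step function $f_{S,p}$ such that $f_{S,p}(U)$ has distribution $p$. It \textbf{generates} $\M$ if, for each $\langle\rho,\pi\rangle\in\M$, $\pi$ is the distribution of $(f_{S_i,\rho_i}(U))_{i\in N}$. Thus $U$ is an individual trait, and the same function is used in every dataset that contains a given observation.

\begin{definition}
The \textbf{disorder} $d(\M)$ is the least integer $d\geq0$ such that $\M$ is generated by a scale in which each $f_{S,p}$ has at most $k(p)+d$ steps. If there is no such integer, then $d(\M)=\infty$.
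\end{definition}

If $d(\M)=0$, then each chosen alternative occupies one interval. The positions of these intervals define an order on $S$ under which $f_{S,p}$ is the quantile function of $p$.

\subsection{The Main Result}

Slack only counts types on pairs of menus. Disorder concerns all menus and all datasets at once. Nevertheless, each bounds the other.

\begin{theorem}\label{main}
Let $\M$ be hereditary, free and uniquely identified. Then,
\[
\tfrac12\,c(\M)\ \leq\ d(\M)\ \leq\ 2\,c(\M).
\]
In particular, $\M$ has no slack if and only if there is a linear order $\tr_{S,p}$ for each observation $(S,p)$ such that every population in $\M$ is given by the min-copula \eqref{min} with respect to these orders.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

For intuition, suppose that individuals are spread along three roads that meet at a junction, with one third of them on each road. Append a menu of five equally popular alternatives, and try to give each alternative a connected set of individuals. Each road can hold only one of these sets entirely, and only one further set can contain the junction. The fifth set must be disconnected. The proof shows that the same arithmetic obstruction arises for every pattern of branching and all weights, once the size of the new menu is chosen suitably. It also uses this obstruction to construct the roads, since a model comes with no geometry.

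Theorem~\ref{main} implies that a population on any number of menus has at most $1+\sum_i(k(\rho_i)-1+2c(\M))$ types. It also implies that each binary choice switches at most $2c(\M)+1$ times along the scale, which reduces to single crossing when there is no slack. Finally, its proof yields a statement about couplings that involves only three menus at a time.

\begin{corollary}\label{three}
Suppose that a rule assigns to any two observations on distinct menus an extreme point of the set of their representations. Suppose also that, for any three observations on distinct menus, the three assigned representations are marginals of one population. Then, there are linear orders $\tr_{S,p}$ with respect to which the rule is the min-copula.
\end{corollary}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\section{Support restrictions and the FH-upper bound}\label{sec:support}

We now turn to models that restrict heterogeneity but leave the weights to the data.

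\begin{definition}
A model $\M$ is a \textbf{support restriction} if, for each $\pi\in\M$, every distribution over the types of $\pi$ belongs to $\M$.
\end{definition}

The \textbf{graph} of a population on two menus is the bipartite graph whose two sides are the alternatives chosen from each menu, and whose edges are the types. If the graph has a cycle, then alternately raising and lowering the weights along the cycle leaves the data unchanged. Hence, in a uniquely identified support restriction, every such graph is a forest and there is no slack. In this case we can say more than Theorem~\ref{main} does, by a direct argument.

\subsection{A characterization of progressive random choice}

\begin{theorem}\label{thmprc}
Let $\M$ be a hereditary and uniquely identified support restriction. Suppose that either
\begin{itemize}
\item[i.] $\M$ is free, or
\item[ii.] the domains of $\M$ are the subdomains of a fixed domain with at least three menus, and every \pcf{} on that domain is consistent with $\M$. Here $X$ may be finite.
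\end{itemize}
Then, there are linear orders $\tr_S$, depending only on the menu, with respect to which every $\pi\in\M$ is progressive. In case ii, $\M$ consists of all progressive populations.
\end{theorem}

\begin{proof}
A \textit{contrast} is a menu together with an ordered pair $e=(x,y)$ of distinct alternatives in it. The \textit{even data} on contrasts from distinct menus give probability $1/2$ to both alternatives of each contrast. Suppose that the even data on $e=(x,y)$ and $e'=(x',y')$ are consistent. The graph of their representation is a forest, so its types are either $[x,x']$ and $[y,y']$, or $[x,y']$ and $[y,x']$. Put $\sigma(e,e')=1$ in the first case and $\sigma(e,e')=-1$ in the second. Reversing a contrast changes the sign. By taking a marginal and reweighting, we see that if two types $s,t$ of some $\pi\in\M$ differ in both $S_i$ and $S_j$, then
\begin{equation}\label{sign}
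\sigma\big((s_i,t_i),(s_j,t_j)\big)=1.
\end{equation}
If the even data on three contrasts are consistent, then
\begin{equation}\label{triangle}
\sigma(e_1,e_2)\,\sigma(e_2,e_3)\,\sigma(e_1,e_3)=1.
\end{equation}
To see this, take one type of their representation, and put $\epsilon_i=1$ or $-1$ according to whether it chooses the first or the second alternative of $e_i$. By heredity, $\sigma(e_i,e_j)=\epsilon_i\epsilon_j$.

We next construct signs $\tau(e)$, which change when $e$ is reversed, such that
\begin{equation}\label{factor}
\sigma(e,e')=\tau(e)\tau(e')\quad\text{whenever $\sigma(e,e')$ is defined.}
\end{equation}

\noindent\textbf{Case i:} Take contrasts $b_1,b_2,\dots$ in pairwise disjoint binary menus, oriented so that $\sigma(b_1,b_l)=1$ for $l>1$. By freeness and \eqref{triangle}, $\sigma(b_j,b_l)=1$ for all $j\neq l$. Put $\tau(e)=\sigma(e,b_l)$ for any $b_l$ whose menu is disjoint from that of $e$. By \eqref{triangle}, the choice of $l$ does not matter. Applying \eqref{triangle} to $e$, $e'$ and $b_l$ for large $l$ gives \eqref{factor}.

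\noindent\textbf{Case ii:} Take contrasts $b_1$ in $S_1$ and $b_2$ in $S_2$ with $\sigma(b_1,b_2)=1$. Put $\tau(e)=\sigma(e,b_l)$ for any $l\in\{1,2\}$ such that $S_l$ is not the menu of $e$. By \eqref{triangle}, this is well defined, and \eqref{factor} holds unless the menus of $e$ and $e'$ are $S_1$ and $S_2$. For that case, apply \eqref{triangle} to $e$, $e'$ and a contrast in $S_3$.

Now, let $x\tr_S y$ if the contrast $(x,y)$ in $S$ has $\tau=1$. By \eqref{sign} and \eqref{factor}, if two types of a population differ in $S_i$ and $S_j$, then the same type makes the higher choice in both menus.

It remains to prove that $\tr_S$ is transitive. Consider the uniform distribution on three alternatives of $S$, together with the even data on a contrast $(b,b')$ with $\tau=1$ in another menu. In case i, take this menu to be binary and disjoint from $S$. These data are consistent, and the graph of their representation is a forest on five vertices. Since $1/2>1/3$, both $b$ and $b'$ have at least two neighbors. So the three alternatives can be named in such a way that the types are $[x,b]$, $[y,b]$, $[y,b']$ and $[z,b']$. It follows that $x\tr_S y$, $y\tr_S z$ and $x\tr_S z$. Hence $\tr_S$ has no cycle of length three, and it is a linear order.

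The last claim follows from the uniqueness of progressive representations.
\end{proof}

We can also read the menus as treatments and the types as vectors of potential outcomes. Case ii then concerns support restrictions that can never be rejected and that identify the joint distribution for every subset of treatments. With three or more treatments, the only such restriction is rank preservation, with respect to some ranking of the outcomes under each treatment.

\subsection{A characterization of single-crossing random utility}

A \textbf{preference} is a linear order on $X$. Let $\K$ be a family of finite sets of preferences, interpreted as the sets that may coexist. The model $RUM(\K)$ consists of the populations, on all domains, that are induced by a distribution over some member of $\K$. It is always a hereditary support restriction.

A set of preferences is \textbf{single-crossing} with respect to a linear order $\tr$ if the sets
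\[
A(\succ)=\{(x,y): x\tr y \text{ and } x\succ y\}
\]
of its members are nested. Taking $\K$ to be the family of all finite single-crossing sets gives $SCRUM(\tr)$.

\begin{theorem}\label{thmscrum}
Suppose that either
\begin{itemize}
\item[i.] $RUM(\K)$ is free, or
\item[ii.] some distribution $\mu$ over a member of $\K$ has all of its binary choice probabilities in $(1/3,2/3)$. Here $X$ may be finite.
\end{itemize}
Then, $RUM(\K)$ is uniquely identified if and only if there is a linear order $\tr$ with respect to which all members of $\K$ are single-crossing. Moreover, $SCRUM(\tr)$ satisfies both i and ii.
\end{theorem}

\begin{proof}
Single-crossing preferences induce progressive types, which proves the if part. For the only if part, suppose that $RUM(\K)$ is uniquely identified.

\noindent\textbf{Case i:} Take the orders $\tr_S$ from Theorem~\ref{thmprc}, and let $x\tr y$ if $x\tr_{\{x,y\}}y$. Let $S$ have three elements, and let $x,y\in S$ be distinct. By freeness, some member of $\K$ contains preferences that choose $x$ and $y$ from $S$. On the menus $S$ and $\{x,y\}$, they induce the types $[x,x]$ and $[y,y]$. Hence $\tr$ agrees with $\tr_S$, and so $\tr$ is transitive. If $A(\succ)$ and $A(\succ')$ were not nested for two preferences in a member of $\K$, these would induce incomparable types on two binary menus.

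\noindent\textbf{Case ii:} We use the signs $\sigma$ from the last proof, for binary menus only. On two such menus, the graph induced by $\mu$ has four vertices, none of them isolated. So it has two disjoint edges, and $\sigma$ is defined for all contrasts in these menus.

We claim that \eqref{triangle} holds for contrasts in any three binary menus. If not, we can reverse contrasts so that all three signs are $-1$. Let $E_i$ be the event, in the support of $\mu$, that the first alternative of $e_i$ is chosen. By \eqref{sign}, any two of these events are disjoint or have disjoint complements. Two of the three pairs are of the same kind. After relabeling, and reversing all three contrasts if necessary, $E_1$ is disjoint from both $E_2$ and $E_3$. If $E_2$ and $E_3$ are disjoint, the three probabilities sum to more than one. If their complements are disjoint, $E_1$ is empty. Both are impossible, which proves the claim.

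Fix a contrast $b$. Give it the sign $\tau=1$, give its reverse the sign $\tau=-1$, and put $\tau(e)=\sigma(e,b)$ otherwise. Then \eqref{factor} holds. Let $x\tr y$ if $\tau(x,y)=1$. By \eqref{sign}, the sets $A(\succ)$ are nested within each member of $\K$. Each pair with $x\tr y$ lies in $A(\succ)$ for some $\succ$ in the support of $\mu$, so the largest of these sets contains all such pairs. Hence $\tr$ coincides with a preference, and it is a linear order.

Finally, consider $SCRUM(\tr)$. Equal weights on $\tr$ and its reverse give ii. For i, take a single-crossing distribution, indexed by $u\in[0,1]$ so that $A(\succ_u)$ increases with $u$. Let $S$ be disjoint from the observed menus, if there are any, and let $x(u)$ be the $u$-quantile of some $p\in\Delta(S)$. Modify $\succ_u$ by moving $S$ to the top. Within $S$, list first the alternatives weakly below $x(u)$ in $\tr$-decreasing order, and then the others in $\tr$-increasing order. If $y\tr z$ are both in $S$, then $y$ is preferred to $z$ exactly when $x(u)\trianglerighteq y$. So the modified preferences are single-crossing. They induce $p$ on $S$ and leave the observed choices unchanged.
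\end{proof}

Thus, the SCRUMs are exactly the maximal free and uniquely identified models of the form $RUM(\K)$. Case ii shows how little richness is needed. If a uniquely identified model of this form admits even one population in which no binary majority reaches two thirds, then all of its populations are single-crossing.

The constant is sharp. Let $X=\{x,y,z\}$, and let $\K$ have the single member $\{xyz,yzx,zxy\}$. Equal weights give binary probabilities $1/3$ and $2/3$. The model is uniquely identified, because any three distinct vertices of a polytope are affinely independent. It is not single-crossing, because each preference disagrees with both of the others on some pair, and so none can be the middle one.

\section{Trees and the FH-lower bound}\label{sec:trees}

In the 1-mistake model of CMY, each type chooses the best alternative under a given order from all menus but at most one. They show that this model is identified by the FH-lower bound. It is a hereditary support restriction whose types need not be ordered. It is not free, since the uniform distributions on three binary menus have a total mistake probability of $3/2$. We now ask what else becomes possible without freeness.

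\begin{definition}
A set of types is \textbf{tree-progressive} if it is the vertex set of a tree in which adjacent types differ in exactly one menu, and the types that make any given choice from any given menu form a connected set.
\end{definition}

A \pcf{} is \textbf{generic} if, after omitting one alternative from each menu, its probabilities and the number $1$ are linearly independent over the rationals. Almost every \pcf{} is generic. So the next result applies to any model that explains a set of data of positive measure.

\begin{proposition}\label{trees}
Let $X$ be finite or infinite.
\begin{itemize}
\item[i.] Let $\M$ be a hereditary and uniquely identified support restriction. If $\pi\in\M$ represents a generic \pcf, then its types are tree-progressive.
\item[ii.] The populations on a tree-progressive set, together with their marginals, form a hereditary and uniquely identified support restriction.
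\end{itemize}
\end{proposition}

\begin{proof}
i. Let $T$ be the set of types of $\pi$, and let $D=1+\sum_i(|S_i|-1)$. A signed measure on $T$ with zero marginal on each menu must be zero. Otherwise, its normalized positive and negative parts would be two populations in $\M$ with the same data. The marginals of signed measures lie in a space of dimension $D$, so $|T|\leq D$. Genericity provides $D$ rationally independent numbers, each a sum of weights of $\pi$. Hence $|T|=D$. By the same argument, the marginal of $\pi$ that omits $S_i$ has $D-(|S_i|-1)$ types.

For each $i$, divide $T$ into classes of types that agree outside $S_i$, and join each class by a path. This gives $|S_i|-1$ edges, which we call $i$-edges. Let $G$ be the multigraph on $T$ formed by these edges for all $i$. It has $|T|-1$ edges.

Let $G_i$ be the multigraph on $S_i$ with one edge $\{s_i,t_i\}$ for each $i$-edge $\{s,t\}$. A cycle in $G_i$ would give a sum of terms $\pm(\delta_s-\delta_t)$, over distinct $i$-edges, with zero marginal on each menu. This sum is nonzero because the $i$-edges form a forest on $T$. Therefore, $G_i$ has no cycle.

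Consider a path or cycle in $G$ whose ends make the same choice from $S_i$. Its $i$-edges give a closed walk in $G_i$ that repeats no edge, so it has no $i$-edges. Applied to cycles, this shows that $G$ is acyclic, and hence a tree. Applied to paths, it shows that the types that make the same choice from $S_i$ form a connected set.

ii. A leaf differs from its neighbor in some menu. By connectedness, no other type makes the same choice as the leaf from that menu. So the data determine its weight. Removing the leaf and repeating determines all weights. Omitting a menu contracts the edges that belong to it and leaves a tree-progressive set, so the same argument applies on every subdomain.
\end{proof}

When the tree is a path, the types are progressive. When it is a star, each type is at most one mistake away from the center. The two models that CMY associate with the FH bounds are therefore the two extreme shapes of a tree.

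\section{Other examples}

The following examples show the role of our remaining assumptions.

\begin{example}[Independent Copula]
The model in which choices are independent across menus is hereditary, free and uniquely identified. It uses $k(\rho_1)k(\rho_2)$ types on two menus, so its slack and disorder are infinite.
\end{example}

\begin{example}[Types on a Circle]
Spread individuals uniformly on a circle. Give each menu a starting point, from which its alternatives occupy consecutive arcs. Cutting the circle shows that $d(\M)\leq1$, and counting arcs shows that $c(\M)\leq1$. If two binary menus start a quarter turn apart, their uniform distributions are represented by four types. In that case, $c(\M)=d(\M)=1$. Thus, one additional type is enough to escape progressive choice.
\end{example}

\begin{example}[Ranking by Popularity]
Order each menu by choice probability, breaking ties in a fixed way, and apply the min-copula. This model has no slack. On two binary menus, it uses the types $[x,x']$ and $[y,y']$ when $\rho_1(x)=\rho_2(x')=0.6$. It uses $[y,x']$ and $[x,y']$ when $\rho_1(y)=\rho_2(x')=0.6$. Hence, the orders in Theorem~\ref{main} must be allowed to depend on $p$.
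\end{example}

\begin{example}[Lexicographic Selection]
On each domain, list the types in a fixed order, and select the representation whose vector of weights is lexicographically smallest. This model is free and uniquely identified. It is also a support restriction. Indeed, if a reweighting $\pi'$ of a selected $\pi$ could be improved to $\pi''$, then $\pi+\varepsilon(\pi''-\pi')$ would improve on $\pi$ for small $\varepsilon>0$.

Now take three binary menus, each with a minority alternative of probability $1/4$. List first the types that make two or more minority choices. The selected population has three disjoint minorities, and these cannot all lie at the ends of a line. Hence, heredity cannot be dropped.
\end{example}

\section{Conclusion}

Ordered types were introduced as a convenient route to identification. We have shown that, among hereditary and free models, they are the only route on which the data determine the weights of the types. An analyst who wants richer heterogeneity must let a functional form supply some of the weights, give up freeness, give up identification on some collections of menus, or observe individuals repeatedly.

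Two questions remain open. We do not know whether the factor in the inequality $d(\M)\leq2c(\M)$ can be lowered. Also, Theorem~\ref{main} uses arbitrarily large menus, and it would be useful to know the best approximate version when menu size is bounded.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Two functions with at most $k_1+d$ and $k_2+d$ steps jointly take at most $k_1+k_2+2d-1$ values. Hence $c(\M)\leq2d(\M)$. For the other inequality, we use two classical results.

\medskip
\noindent\textbf{Dirichlet's Theorem} \citep[Chapter XI]{hw}\textbf{:} For all real numbers $\alpha_1,\dots,\alpha_t$ and each positive integer $r$, there are integers $h,q_1,\dots,q_t$ such that $1\leq h\leq r^t$ and $|h\alpha_j-q_j|\leq1/r$ for each $j$.

\medskip
\noindent\textbf{Colored Forest Theorem:} In an edge-colored multigraph on a finite vertex set $T$, the largest forest whose edges have distinct colors has
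\[
\min_J\,\big(|J|+|T|-\kappa(J)\big)
\]
edges. Here $J$ ranges over sets of colors, and $\kappa(J)$ is the number of components left after deleting the edges with colors in $J$. This is the matroid intersection theorem of \citet{edmonds}, applied to a graphic matroid and a partition matroid.

\medskip
Our first lemma chooses the size of the new menu.

\begin{lemma}\label{size}
For each $\eta\in(0,1]$ and each positive integer $m_0$, there is an integer $L$ with the following property. If $a_1,\dots,a_t\geq\eta$ sum to one, then there are integers $m\in[m_0,L]$ and $q_1,\dots,q_t$ such that
\[
\sum_j q_j=m+1\qquad\text{and}\qquad ma_j<q_j\ \text{ for each } j.
\]
\end{lemma}

\begin{proof}
Take an integer $r>\max\{m_0,1/\eta\}$, and put $L=r^{r+1}$. Note that $t\leq1/\eta<r$. Apply Dirichlet's Theorem to $ra_1,\dots,ra_t$. This gives $h\leq r^t$ and integers $q_j$ with $|hra_j-q_j|\leq1/r<\eta$. These errors sum to less than one, so $\sum_jq_j=hr$. Put $m=hr-1$. Then $m\in[m_0,L]$, and $ma_j=hra_j-a_j<q_j+\eta-a_j\leq q_j$.
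\end{proof}

In what follows, all random variables are finite-valued, and we count only values that have positive probability. The next lemma constructs a tree on the types of a population.

\begin{lemma}\label{tree}
Let $V=(V_1,\dots,V_n)$ be a random vector with support $T$. Suppose that, for every sufficiently large $m$, there is a random variable $Z_m$ that is uniform on $m$ values and such that each pair $(V_i,Z_m)$ takes at most $m+g_i$ values. Then, there is a tree with vertex set $T$ in which, for each $i$, the $i$th coordinate changes across at most $g_i$ edges.
\end{lemma}

\begin{proof}
Let $w$ be the distribution of $V$. By Lemma~\ref{size}, there are a sufficiently large $m$ and integers $q_s$ such that $\sum_{s\in T}q_s=m+1$ and $m\,w(s)<q_s$ for each $s\in T$. For each value $z$ of $Z_m$, let
\[
H_z=\{s\in T:\Pr(V=s,\,Z_m=z)>0\}.
\]
Join every two elements of $H_z$ by an edge of color $z$.

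Let $C\subseteq T$ be nonempty. Each $z$ with $H_z\subseteq C$ contributes $1/m$ to $w(C)$. Since $m\,w(C)<\sum_{s\in C}q_s$, there are at most $\sum_{s\in C}q_s-1$ such values of $z$.

Now delete the edges with colors in a set $J$. For each of the $m-|J|$ remaining colors, $H_z$ lies within one of the $\kappa(J)$ components. Summing the last bound over components gives $m-|J|\leq m+1-\kappa(J)$. Hence $|J|+|T|-\kappa(J)\geq|T|-1$ for every $J$. By the Colored Forest Theorem, there is a spanning tree whose edges have distinct colors.

If the $i$th coordinate changes across an edge of color $z$, then $z$ occurs with at least two values of $V_i$. Since $(V_i,Z_m)$ takes at most $m+g_i$ values, there are at most $g_i$ such colors.
\end{proof}

The next lemma straightens the tree.

\begin{lemma}\label{line}
Let $Y_1,\dots,Y_n$ and $Z_m$, for $m\geq m_0$, be random variables on one probability space. Suppose that $Y_i$ takes $k_i$ values and that $Z_m$ is uniform on $m$ values. Suppose also that each pair $(Y_i,Z_m)$ takes at most $k_i+m-1+c$ values, and that each pair $(Z_l,Z_m)$ takes at most $l+m-1+c$ values. Then, there are functions $f_i$ with at most $k_i+2c$ steps such that $(f_1(U),\dots,f_n(U))$ has the distribution of $(Y_1,\dots,Y_n)$.
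\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, and take $L$ from Lemma~\ref{size} for $\eta$ and $m_0$. Apply Lemma~\ref{tree} to
\[
V=(Y_1,\dots,Y_n,Z_{m_0},\dots,Z_L),
\]
using the variables $Z_m$ with $m>L$. We obtain a tree $G$ on the support of $V$ in which $Y_i$ changes across at most $k_i-1+c$ edges, and $Z_m$ changes across at most $m-1+c$ edges for each $m\in[m_0,L]$. The weight of a set of vertices is its probability.

\medskip
\noindent\textbf{Step 1:} \textit{For each set $B$ of vertices, $G-B$ has at most $|B|+c+1$ components of weight at least $\eta$.}

Suppose that there are $t\geq1$ such components. Add all other vertices, including those in $B$, to the first of them. This gives a partition $C_1,\dots,C_t$ of the vertices, with weights $a_1,\dots,a_t\geq\eta$. Take $m\in[m_0,L]$ and $q_1,\dots,q_t$ from Lemma~\ref{size}.

The $m$ level sets of $Z_m$ partition the vertices, and each has weight $1/m$. Deleting the edges across which $Z_m$ changes leaves at most $m+c$ components. So at least $m-c$ level sets are connected. At most $|B|$ of these meet $B$. Each of the others lies in a component of $G-B$, and hence in some $C_j$. Since $ma_j<q_j$, at most $q_j-1$ level sets lie in $C_j$. Therefore,
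\[
m-c\ \leq\ |B|+\sum_j(q_j-1)\ =\ |B|+m+1-t,
\]
which gives $t\leq|B|+c+1$.

\medskip
\noindent\textbf{Step 2:} \textit{There are at most $c+1$ vertex-disjoint paths in $G$ whose removal leaves only components of weight less than $\eta$.}

Root the tree, and start with $R=G$ and $B=\emptyset$. For $v\in R$, let $R_v$ consist of $v$ and its descendants in the current tree $R$. Call $v$ \textit{heavy} if $R_v$ has weight at least $\eta$. Note that the parent of a heavy vertex is heavy.

As long as some vertex has two or more heavy children, choose a deepest such vertex $v$, and let $\ell_v\geq2$ be the number of its heavy children. For each heavy child $u$, the heavy vertices of $R_u$ form a path descending from $u$. Join two of these paths through $v$, and record the resulting $\ell_v-1$ paths. Then add $v$ to $B$ and delete $R_v$ from $R$. When the procedure stops, put $\epsilon=1$ if the remaining tree $R$ has weight at least $\eta$, and $\epsilon=0$ otherwise. If $\epsilon=1$, the heavy vertices of $R$ form one more path, which we also record.

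Whenever $R_v$ is deleted, the subtrees $R_u$ at the children of $v$ are components of $G-B$ for the final set $B$. This is because their outside neighbors are $v$ and roots of previously deleted subtrees. The final tree $R$, if nonempty, is also a component of $G-B$. By Step 1,
\[
\sum_{v\in B}\ell_v+\epsilon\ \leq\ |B|+c+1.
\]
So the number of recorded paths, which is $\sum_{v\in B}(\ell_v-1)+\epsilon$, is at most $c+1$. These paths contain $B$. Each component left after their removal has the form $R_u$ for a vertex $u$ that was not heavy when it was deleted, or when the procedure stopped. So it has weight less than $\eta$.

\medskip
\noindent\textbf{Step 3:} \textit{Construction of the functions.}

For each component left in Step 2, choose one edge joining it to a path, and move all of its weight to the endpoint of this edge on the path. The move changes the value of $Y_i$ only if $Y_i$ changes across the chosen edge or across an edge inside the component. So it changes $Y_i$ on a set of weight at most $(k_i-1+c)\eta$.

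Now list the paths one after another. Assign consecutive intervals of $[0,1]$ to their vertices, with lengths equal to the new weights. Let $f_i^\eta$ take, on each interval, the value of $Y_i$ at the corresponding vertex. It changes at most $k_i-1+c$ times within paths and at most $c$ times between paths. Hence, it has at most $k_i+2c$ steps. The distribution of $(f_1^\eta(U),\dots,f_n^\eta(U))$ is within $\eta\sum_i(k_i-1+c)$ of that of $(Y_1,\dots,Y_n)$ in total variation.

Measure the distance between two functions by $\Pr(f(U)\neq g(U))$. The functions into a finite set $S$ with at most $r$ steps form a compact space, since it is a continuous image of the product of $S^r$ with a simplex of interval lengths. The joint distribution of $(f_1(U),\dots,f_n(U))$ depends continuously on the functions. Letting $\eta\to0$ along a suitable subsequence completes the proof.
\end{proof}

It remains to find one scale that works for all datasets.

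\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c=c(\M)$ is finite. Fix pairwise disjoint menus $A_2,A_3,\dots$ with $|A_m|=m$, and let $o_m$ be the observation given by the uniform distribution on $A_m$. For an observation $o=(S,p)$, write $k(o)=k(p)$. If $S\cap A_m=\emptyset$, let $\Gamma(o,m)$ be the unique population in $\M$ that represents $o$ and $o_m$. It exists by freeness, and it has at most $k(o)+m-1+c$ types. Beyond this, we use only the following property.

\begin{itemize}
\item[(E)] If the menus of $\pi\in\M$ are disjoint from $A_m$, then $\pi$ extends to $A_m$ in such a way that, for each observation $o$ of $\pi$, the marginal on the menu of $o$ and $A_m$ is $\Gamma(o,m)$.
\end{itemize}

\noindent To verify (E), note that by freeness the extended data have a representation in $\M$. By heredity and uniqueness, it has the stated marginals.

Under $\Gamma(o,m)$, at most $k(o)-1+c$ elements of $A_m$ occur with more than one element of $S$. Hence, there is a function $\varphi_{o,m}:A_m\to S$ such that
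\begin{equation}\label{almost}
\Gamma(o,m)\big(\{[x,z]: x\neq\varphi_{o,m}(z)\}\big)\ \leq\ \frac{k(o)-1+c}{m}.
\end{equation}

Take finitely many populations $\pi^1,\dots,\pi^J\in\M$. Choose $m_0$ such that $A_m$ is disjoint from all of their menus for $m\geq m_0$. Let $O$ consist of their observations and of the $o_m$ with $m\geq m_0$. For $l\geq m_0$, let $\nu_l$ be the distribution of $(\varphi_{o,l}(Z))_{o\in O}$, where $Z$ is uniform on $A_l$ and $\varphi_{o_l,l}$ is the identity. These are distributions on a countable product of finite sets. So a subsequence converges weakly to some $\nu$.

Let $\pi\in\M$ have all of its observations in $O$. Its menus are disjoint from $A_l$ for all large $l$. By (E) and \eqref{almost}, the corresponding marginal of $\nu_l$ converges to $\pi$. Therefore, $\pi$ is a marginal of $\nu$. This applies to $\pi^1,\dots,\pi^J$, and to each $\Gamma(o,m)$ with $m\geq m_0$ and $o\in O\setminus\{o_m\}$. So the coordinates under $\nu$ satisfy the assumptions of Lemma~\ref{line}. We obtain one function $f_o$, with at most $k(o)+2c$ steps, for each observation $o$ of $\pi^1,\dots,\pi^J$, and these functions generate all $J$ populations.

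Finally, for each observation $o=(S,p)$, let $F_o$ be the set of functions $f$ with at most $k(o)+2c$ steps such that $f(U)$ has distribution $p$. Each $F_o$ is nonempty and compact, so $\prod_oF_o$ is compact by Tychonoff's theorem. For each $\pi\in\M$, the scales in this product that generate $\pi$ form a closed set. We have shown that any finitely many of these closed sets intersect. Hence they all intersect, and $d(\M)\leq2c$.

The last statement of the theorem follows because $d(\M)=0$ exactly when $\M$ is generated by quantile functions with respect to some orders $\tr_{S,p}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Let $\M$ be the set of two-menu populations assigned by the rule, and let $\Gamma(o,m)$ be the one assigned to $o$ and $o_m$. The graph of an extreme representation is a forest, so $c(\M)=0$. The assumption on three observations gives (E). The preceding proof therefore applies, and it yields $d(\M)=0$.
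\end{proof}

\end{document}
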